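\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\renewcommand{\P}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Computing optimal covariance estimators: the price of confidence and robustness under heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oliveira and Rico showed that an $L^4$--$L^2$ moment assumption suffices to estimate a covariance matrix at the Gaussian rate, even from a contaminated sample. Their estimator takes exponential time. We study how much time this rate requires. Let $r$ bound the effective rank, and let $k$ be the number of outliers plus the logarithm of the inverse failure probability. For $k\le r$ we attain the optimal rate, with no further assumption and no logarithmic loss, in time $n^{O(1+k^2/r^{1-\varepsilon})}$. This is polynomial when $k\le r^{1/2-\varepsilon}$. For $k\ge r$ and certifiably bounded fourth moments, the time decreases again, to $\exp(\widetilde O(1+r^2/k))$. Both exponents are matched by a reduction from a planted sparse vector problem, for which we prove a lower bound against low-degree polynomials.
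\end{abstract}

\section{Introduction}
Let $X\in\R^d$ be a centered random vector. We want to estimate $\Sigma=\E[XX^\top]$ in the operator norm from $n$ independent copies of $X$. For Gaussian data, the error of the sample covariance is governed by the effective rank $r(\Sigma)=\tr(\Sigma)/\|\Sigma\|$ \cite{KL}. Following \cite{CG,MZ}, Oliveira and Rico \cite{OR} and Abdalla and Zhivotovskiy \cite{AZ} proved that four moments suffice for the same performance. If a fraction $\eta$ of the sample is corrupted, their estimators have error of order
\begin{equation}\label{eq:rate}
\kappa_4^2\,\|\Sigma\|\sqrt{\frac{r(\Sigma)+\log(2/\alpha)+\eta n}{n}}
\end{equation}
with probability $1-\alpha$, where $\kappa_4$ is defined below.

These estimators search over the whole unit sphere; see \cite[Remark 3.2]{OR}. For the mean of a vector, the analogous rate can be attained in polynomial time \cite{Hop}. We show that for covariances the running time depends on the confidence and contamination levels, and we identify the dependence.

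\subsection{The main assumption}
\begin{assumption}\label{as}
$X_1,\dots,X_n$ are i.i.d.\ copies of a centered $X\in\R^d$ with covariance $\Sigma\ne0$, and
\[\kappa_4:=\sup_{\ip{v}{\Sigma v}=1}\E[\ip Xv^4]^{1/4}<\infty .\]
We observe random vectors $Y_1,\dots,Y_n$ with $\#\{i:Y_i\neq X_i\}\le\eta n$.
\end{assumption}
Our algorithms receive $\eta$, a failure probability $\alpha\in(0,1)$ and an integer $r\ge r(\Sigma)$. They need neither $\kappa_4$ nor $\|\Sigma\|$. Throughout,
\[k:=\lceil \eta n+\log(4/\alpha)\rceil,\qquad m:=r\vee k,\]
and we suppose $m\le n$. Running times count arithmetic operations, with eigenvector computations and semidefinite programs treated as polynomial-time primitives.

\subsection{The main results}
The first theorem covers $k\le r$. This is the entire range in which confidence and robustness cost nothing statistically.

\begin{theorem}[Main result; proof in \S\ref{sec:final}]\label{thm:main}
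For each $\varepsilon\in(0,1)$ there are a constant $C_\varepsilon$ and a deterministic algorithm with the following properties. If Assumption \ref{as} holds and $k\le r$, its output $\widehat\Sigma$ satisfies, with probability at least $1-\alpha$,
\[\|\widehat\Sigma-\Sigma\|\le C_\varepsilon\,\kappa_4^2\,\|\Sigma\|\sqrt{r/n}.\]
On every input it runs in time $n^{O(\ell)}+\mathrm{poly}(n,d)$, where $\ell=k\wedge\lceil k^2/r^{1-\varepsilon}\rceil$.
\end{theorem}

Thus the optimal rate is available in polynomial time with $r^{1/2-\varepsilon}$ outliers and failure probability $\exp(-r^{1/2-\varepsilon})$. Linearly many samples suffice.

For larger $k$, call $X$ \emph{$\kappa$-certifiable} if $\kappa^4\ip{x}{\Sigma x}^2-\E\ip Xx^4$ is a sum of squares of polynomials in $x$. Expanding the fourth power shows that this holds with $\kappa^4=3\kappa_4^4$ for linear images of unconditional vectors and of vectors with independent coordinates. These include all the examples in \cite[\S1.1]{OR}.

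\begin{theorem}[Proof in \S\ref{sec:large}]\label{thm:large}
Suppose Assumption \ref{as} holds, $X$ is $\kappa$-certifiable, and $r\le k\wedge d$. There is a deterministic algorithm whose output satisfies $\|\widehat\Sigma-\Sigma\|\le C\kappa^2\|\Sigma\|\sqrt{k/n}$ with probability at least $1-\alpha$. It runs in time $(nd)^{O(1+r^2\log^4(4d)/k)}$.
\end{theorem}

The converse uses a noisy \emph{planted sparse vector} problem $\mathsf{PSV}(r,N,k_0)$, where $1\le k_0\le N/2$. We see $N$ vectors in $\R^r$. Under the null law $\P_0$ they are independent standard Gaussians. Under $\P_1$, a uniform unit vector $v$ is drawn, and the component along $v$ of each Gaussian is replaced by an independent copy of $g/\sqrt2+b$. Here $g$ is standard normal and $b$ is independent of $g$. The variable $b$ equals $\pm\sqrt{N/2k_0}$ with probability $k_0/2N$ each, and $0$ otherwise.

\begin{theorem}[Proof in \S\ref{sec:lower}]\label{thm:lower}
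Let $K\ge1$, $d=r$, $\alpha\le1/100$ and $n\ge N:=\lceil200K^2m\rceil$. Suppose $k_0:=\lfloor k/(300\log N)\rfloor\ge1$.
\begin{enumerate}
\item[(a)] Suppose an estimator has error at most $K\sqrt{m/n}$ with probability at least $1-\alpha$ whenever Assumption \ref{as} holds, $\kappa_4\le2$, $\|\Sigma\|\le2$, and $X$ is a rotation of an unconditional vector. Then one call to it solves $\mathsf{PSV}(r,N,k_0)$ with probability at least $0.9$.
\item[(b)] In this problem, every polynomial $P$ of degree at most $c_K\min\{k^2/r,\,r^2/k\}/\log^2N$ satisfies $|\E_1P-\E_0P|\le\frac12\sqrt{\operatorname{Var}_0P}$. Here $c_K>0$ depends only on $K$.
\end{enumerate}
\end{theorem}

For problems of this kind, the failure of degree $D$ is conjectured to rule out time $\exp(D/\mathrm{polylog})$ \cite{DKWB1,Wein}. Take $n,d\le r^{O(1)}$ and $k=r^\tau$. Under that conjecture, the time needed to attain \eqref{eq:rate} is $\exp(r^{e(\tau)})$, up to an arbitrarily small change in the exponent, where
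\[e(\tau)=\max\{0,\ \min\{2\tau-1,\ 2-\tau\}\}.\]
So the problem is easy below $k\approx\sqrt r$, fully exponential at $k\approx r$, and easy again for certifiable distributions above $k\approx r^2$.

\begin{remark}[What is not proved]
Theorem \ref{thm:lower} bounds the running time of general algorithms only conditionally. For $k>r$, we do not obtain Theorem \ref{thm:large} without certifiability, nor the better dependence on $\eta$ that higher moments give in \cite{OR}. Theorem \ref{thm:main} has neither of these last two limitations.
\end{remark}

\subsection{Some details on earlier algorithms}
Minsker's estimator \cite{Min} is efficient, but its error under our moment assumption is of order $\kappa_4^2\|\Sigma\|\sqrt{r\log(d/\alpha)/n}$. Cherapanamjeri et al.\ \cite{CHKRT} assume certifiable eighth moments and obtain error $\widetilde O(d^{3/4}/\sqrt n)$ for $\alpha=2^{-d}$. They ask whether high confidence forces a tradeoff between time and accuracy.

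With contamination, sum-of-squares methods give error $O(\sqrt\eta)$ for certifiable distributions and polynomially many samples \cite{KSS}. Diakonikolas et al.\ \cite{DHPT} obtain constant relative error for sub-Gaussian data from about $\eta^2d^2+d$ samples. Without certifiability, Hopkins and Tiegel \cite{HT} obtain error $O(d^{1/4}\sqrt\eta)$. The recent extensions \cite{BM,ORT} of the statistical theory are not efficient. We know of no published polynomial-time estimator that attains \eqref{eq:rate} under Assumption \ref{as} alone once $k$ is a positive power of $r$.

\subsection{Our approach via inner products}
The estimator is the sample covariance of a subset of the data. The proof of Theorem \ref{thm:main} has four steps.
\begin{enumerate}
\item By the results of \cite{OR}, it suffices to discard $O(r)$ points so that no $r$ of the others have a large sum of outer products.
\item In a clean sample with $O(r)$ points removed, the off-diagonal Gram matrix of any $s\lesssim r$ points has norm roughly $\kappa_4^2\|\Sigma\|\sqrt{nr}\,(s/r)^{1/4}$ or less.
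\item The algorithm enforces this bound on only $n^{O(\ell)}$ \emph{test sets}. They consist of the points most correlated with signed sums of $\ell$ observations.
\item These tests control \emph{every} set of $k$ points once $\ell$ slightly exceeds $k^2/r$.
\end{enumerate}
Step 4 is the main new idea. Under heavy tails, a test set may capture only a small part of a bad set. But then the test set can be taken small, and Step 2 gives a stronger bound on it. The two effects balance exactly at the exponent $1/4$, which is what four moments provide.

\subsection{Further background}
The running time $\exp(k^2/r)$ is known for sparse PCA and for certifying restricted isometry in Gaussian-type models \cite{DKWB1,DKWB2}. Step 4 uses Maurey's sampling method \cite{Pis}, and is related in spirit to neighborhood arguments for dense subgraphs \cite{FKP}. Step 2 follows the sparse quadratic form technique of \cite{GLPT,Tik,AZ}. Removing points according to eigenvector scores is the filtering method of \cite{DKK}. Theorem \ref{thm:large} trades samples for tensor powers, as in \cite{RRS,WEM}. The computation behind Theorem \ref{thm:lower}(b) follows Mao and Wein \cite{MW}, whose problem was connected to robust covariance estimation in \cite{DHPT}.

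\subsection{Organization}
Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:est} defines the estimator and proves Step 4, and Section \ref{sec:clean} studies clean samples. Sections \ref{sec:final}--\ref{sec:lower} prove the three theorems. One technical lemma is proved in the Appendix.

\section{Some preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms. Constants $C$ may change from line to line and depend only on their subscripts. For $A,W\subset[n]$ let
\[\Lambda(A):=\Big\|\sum_{i\in A}Y_iY_i^\top\Big\|,\qquad \Lambda_s(W):=\max_{A\subset W,\ \#A\le s}\Lambda(A),\qquad G_A:=\big(\ip{Y_i}{Y_j}\1_{i\ne j}\big)_{i,j\in A}.\]
The function $\Lambda$ is subadditive, and $\|G_A\|\le\Lambda(A)\le\|G_A\|+\max_{i\in A}\|Y_i\|^2$. Put
\[\sigma:=\kappa_4^2\|\Sigma\|,\qquad\theta_*:=\sigma\sqrt{nm},\qquad\widehat\Sigma_W:=\frac1n\sum_{i\in W}Y_iY_i^\top.\]
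The target error is $\theta_*/n$. By Assumption \ref{as} and Minkowski's inequality,
\begin{equation}\label{eq:mom}
\E\ip Xv^4\le\sigma^2\|v\|^4,\qquad\E\|X\|^4\le\sigma^2r^2.
\end{equation}

\subsection{From small subsets to covariance estimation}
We use the counting lemma and the truncated process bound of \cite[Lemmas 4.2 and 5.1]{OR}, with $p=4$ and $t=2m$. They provide a deterministic $B\in[100\theta_*/m,\,200\theta_*/m]$ such that, with probability at least $1-\alpha/2$, every unit vector $v$ satisfies
\begin{equation}\label{eq:OR}
\#\{i:\ip{X_i}v^2>B\}\le2m,\qquad\Big|\sum_{i=1}^n\big(\ip{X_i}v^2\wedge B-\E[\ip Xv^2\wedge B]\big)\Big|\le C\theta_*.
\end{equation}

\begin{proposition}\label{prop:reduce}
On the event \eqref{eq:OR}, every $W\subset[n]$ with $\#W\ge n-20000m$ satisfies
\[n\|\widehat\Sigma_W-\Sigma\|\le C\theta_*+3\Lambda_m(W).\]
\end{proposition}
\begin{proof}
Fix a unit vector $v$. At most $2m+\eta n\le3m$ indices have $\ip{Y_i}v^2>B$. So truncating the terms of $\sum_{i\in W}\ip{Y_i}v^2$ at $B$ changes the sum by at most $3\Lambda_m(W)$. The truncated sum is within $20001mB$ of $\sum_{i\le n}\ip{X_i}v^2\wedge B$. Finally, $n\E(\ip Xv^2-B)_+\le n\sigma^2/B\le\theta_*$.
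\end{proof}

\subsection{From constant probability to high probability}
\begin{lemma}\label{lem:tal}
Let $\mathcal G\subset(\R^d)^n$ contain $(X_1,\dots,X_n)$ with probability at least $1/2$. With probability at least $1-\alpha/4$ there is a finitely supported probability measure $\nu$ on $\mathcal G$ for which
\[O:=\{i:\ Y_i=X_i\text{ and }\nu\{y:y_i\ne X_i\}\le1/12\}\]
omits at most $1200k$ indices.
\end{lemma}
\begin{proof}
Let $D^2:=\min_\nu\sum_i\nu\{y:y_i\ne X_i\}^2$. Talagrand's convex distance inequality \cite{Tal} states that $\P(\mathcal G)\P(D\ge s)\le e^{-s^2/4}$. Hence $D^2\le8k$ except with probability $2e^{-2k}\le\alpha/4$. In that case $O$ omits at most $\eta n+144\cdot8k$ indices.
\end{proof}

We also need a fact from linear algebra. A \emph{top eigenvector} of a symmetric matrix $H$ is a unit eigenvector whose eigenvalue has modulus $\|H\|$.

\begin{lemma}\label{lem:eig}
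If $u$ is a top eigenvector of $G_A$ and $I\subset A$ satisfies $\sum_{i\notin I}u_i^2\le1/6$, then $\|G_I\|\ge\|G_A\|/2$.
\end{lemma}
\begin{proof}
Let $\mu$ be the eigenvalue and let $e$ be the part of $u$ outside $I$. Then $(u-e)^\top G_A(u-e)=\mu(1-2\|e\|^2)+e^\top G_Ae$. This has modulus at least $|\mu|(1-3\|e\|^2)$.
\end{proof}

\section{The estimator, and what its tests imply}\label{sec:est}
In Sections \ref{sec:est}--\ref{sec:final} we have $k\le r=m$. Everything in the present section is deterministic.

\subsection{Basics}\label{sub:basics}
Let $\ell$ be as in Theorem \ref{thm:main}. For a scale $\theta>0$, set
\[\delta:=\frac\varepsilon{1400},\qquad w:=r^{14\delta},\qquad\psi(s):=\theta\,\big(1\wedge w(s/r)^{1/4}\big).\]
Given $W\subset[n]$ and $\xi\in\mathbb Z^W$, let $T_j(\xi)$ consist of the $j$ indices $i\in W$ with the largest $|(G_W\xi)_i|$. Ties are broken by index, and $T_j(\xi)=W$ if $j>\#W$. A \emph{test set} of $W$ is a set
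\[\supp\xi\cup T_j(\xi)\cup T_j(\xi'),\qquad\xi,\xi'\in\mathbb Z^W,\quad\|\xi\|_1,\|\xi'\|_1\le\ell,\quad0\le j\le r.\]
There are $n^{O(\ell)}$ test sets, each of size at most $3r$.

\medskip\noindent\textbf{The filter at scale $\theta$.} Start with $W=\{i:\|Y_i\|^2\le\theta\}$, and give each index a counter equal to $0$. While some test set $A$ of $W$ has $\|G_A\|>\psi(\#A)$, do the following. Take a top eigenvector $u$ of $G_A$, add $u_i^2$ to the counter of each $i\in A$, and delete from $W$ the indices whose counters have reached $1$. The scale $\theta$ is \emph{accepted} if the final set has $\#W\ge n-20000m$.

\medskip\noindent\textbf{The choice of scale.} Let $R_0$ be the $(1440m+1)$-th largest of the $\|Y_i\|^2$, or $0$ if $n\le1440m$. If $R_0=0$, take $W=\{i:Y_i=0\}$. Otherwise, start from the largest power of two not exceeding $mR_0/r$, and double $\theta$ until it is accepted. Output $\widehat\Sigma_W$ for the resulting $W$.

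\begin{lemma}\label{lem:filter}
Suppose $O'\subset[n]$ omits at most $1440r$ indices, $\|Y_i\|^2\le\theta$ on $O'$, and $\|G_A\|\le\psi(\#A)/2$ for all $A\subset O'$ with $\#A\le3r$. Then $\theta$ is accepted.
\end{lemma}
\begin{proof}
Each step adds a total of $1$ to the counters. By Lemma \ref{lem:eig} with $I=A\cap O'$, more than $1/6$ of it goes to indices outside $O'$. Counters stay below $2$, so there are at most $12\cdot1440r$ steps. This also bounds the number of counters that reach $1$. At most $1440r$ indices are excluded at the start.
\end{proof}

On any input, the filter stops within $2n$ steps. The lemma also applies to $O'=\{i:\|Y_i\|^2\le R_0\}$ as soon as $\theta\ge6r^2R_0$. So only $O(\log2r)$ scales are tried, which gives the running time in Theorem \ref{thm:main}.

\subsection{Test sets control all sets of size $k$}
\begin{proposition}\label{prop:tests}
The set $W$ returned by the filter at scale $\theta$ satisfies
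\[\max_{i\ne j\in W}|\ip{Y_i}{Y_j}|\le2\theta r^{-0.24}\qquad\text{and}\qquad\Lambda_k(W)\le C_\varepsilon\theta.\]
\end{proposition}
\begin{proof}
Write $G=G_W$. The test set $\{i\}\cup T_1(e_i)$ bounds the entries in row $i$ by $\psi(2)$, which proves the first claim. If $\ell=k$, every set of size at most $k$ is a test set, so $\Lambda_k(W)\le2\theta$. Assume therefore that
\begin{equation}\label{eq:ell}
\ell<k\qquad\text{and}\qquad k/\sqrt{\ell r}\le r^{-\varepsilon/2}.
\end{equation}
Let $L:=\lceil1/\delta\rceil$, and take $S\subset W$ with $\#S\le k$ and $\lambda:=\Lambda(S)\ge16(L+1)\theta$. Let $u$ be a top eigenvector of the full Gram matrix of $S$, extended by zero to $W$. Then $v:=\lambda^{-1/2}\sum_iu_iY_i$ is a unit vector, and for $i\in S$,
\[\ip{Y_i}v=\sqrt\lambda\,u_i,\qquad|(Gu)_i|=(\lambda-\|Y_i\|^2)|u_i|\ge\lambda|u_i|/2.\]

\emph{Step 1: sampling.} The vector $y:=\ell u/\sqrt k$ has $\|y\|_1\le\ell$ and $\|y\|\le\sqrt\ell$. Place consecutive half-open intervals of lengths $|y_i|$ on the line, and shift $\mathbb Z$ by a uniform number in $[0,1)$. Let $\xi_i$ be the sign of $y_i$ times the number of shifted integers in the $i$-th interval. Then $\E\xi=y$, $\|\xi\|_1\le\ell$ and $|\xi_i|\le|y_i|+1$. Hence $\|\xi\|^2\le\sqrt\ell\,\|\xi\|+\ell$, so $\|\xi\|\le2\sqrt\ell$.

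Put $f:=G\xi$ and $T_j:=T_j(\xi)$. For $\ell\le j\le r$, the test set $\supp\xi\cup T_j$ gives
\begin{equation}\label{eq:f}
\sum_{i\in T_j}f_i^2\le4\ell\,\psi(3j)^2,\qquad\text{and thus}\qquad|f_i|\le2\psi(3j)\sqrt{\ell/j}\quad\text{for }i\notin T_j.
\end{equation}

\emph{Step 2: levels.} Let $S':=\{i\in S:|u_i|\ge1/(2\sqrt k)\}$, so that $\sum_{i\in S'}u_i^2\ge3/4$. For $i\in S'$,
\[\E|f_i|\ge\frac{\ell\lambda|u_i|}{2\sqrt k}\ge\frac{4\theta\ell}k.\]
When $i\notin T_r$, \eqref{eq:ell} and \eqref{eq:f} give $|f_i|\le2\theta\sqrt{\ell/r}\le2\theta\ell/k$. So the event $i\in T_r$ carries at least half of $\E|f_i|$.

Let $j_a:=r\wedge\lceil\ell r^{a\delta}\rceil$ for $0\le a\le L$, and $j_{-1}:=0$. Then $j_0=\ell$, $j_L=r$, and $j_a\le2r^\delta j_{a-1}$ for $a\geq1$. We can partition $S'$ into classes $S_0,\dots,S_L$ so that
\begin{equation}\label{eq:level}
\E\big[|f_i|\,\1\{i\in T_{j_a}\setminus T_{j_{a-1}}\}\big]\ge\frac{4\theta\ell|u_i|}{\sqrt k}\ge\frac{2\theta\ell}k\qquad(i\in S_a).
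\end{equation}

\emph{Step 3: each class is an average over test sets.} Fix $a$, and let $u^a$ be the restriction of $u$ to $S_a$. For $i\in S_a$ put $p_i:=\P(i\in T_{j_a})>0$. Define $z(\xi)_i:=u_i\1\{i\in T_{j_a}(\xi)\}/p_i$ on $S_a$, and $0$ elsewhere. Then $\E z(\xi)=u^a$. If $\xi'$ is an independent copy of $\xi$, both $z(\xi)$ and $z(\xi')$ are supported on one test set of size at most $3j_a$. Therefore
\begin{equation}\label{eq:form}
\ip{u^a}{Gu^a}=\E\ip{z(\xi)}{Gz(\xi')}\le\psi(3j_a)\sum_{i\in S_a}\frac{u_i^2}{p_i}.
\end{equation}
For $a=0$, apply Cauchy--Schwarz in \eqref{eq:level} and then use \eqref{eq:f}:
\[\sum_{i\in S_0}\frac{u_i^2}{p_i}\le\frac k{16\theta^2\ell^2}\,\E\sum_{i\in T_\ell}f_i^2\le\frac{k\,\psi(3\ell)^2}{4\theta^2\ell}\le\frac{w^2k}{\sqrt{\ell r}}\le1.\]
So \eqref{eq:form} is at most $\theta$. For $a\ge1$, \eqref{eq:f} and \eqref{eq:level} give $1/p_i\le k\psi(3j_{a-1})/(\theta\sqrt{\ell j_{a-1}})$. So \eqref{eq:form} is at most
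\[\frac{k\,\psi(3j_a)\psi(3j_{a-1})}{\theta\sqrt{\ell j_{a-1}}}\le\sqrt3\,\theta w^2\Big(\frac{j_a}{j_{a-1}}\Big)^{1/4}\frac k{\sqrt{\ell r}}\le3\theta r^{29\delta-\varepsilon/2}\le3\theta.\]

\emph{Step 4: conclusion.} Adding the diagonal terms yields $\|\sum_{i\in S_a}u_iY_i\|^2\le4\theta$ for each $a$. Hence
\[\tfrac34\sqrt\lambda\le\Big\langle\sum_{i\in S'}u_iY_i,\,v\Big\rangle\le2(L+1)\sqrt\theta,\]
and $\lambda\le8(L+1)^2\theta$.
\end{proof}

\section{Inner products in a clean sample}\label{sec:clean}
In this section $\Lambda$ and $G$ are computed from the $X_i$. We rescale so that $\sigma=1$ and $\theta_*=\sqrt{nr}$. For integers $h\ge1$, let $N_h:=\{i:\|X_i\|^2>2^{-h}\theta_*\}$.

\begin{lemma}[Proof in Appendix \ref{app}]\label{lem:block}
Fix $\beta\in(0,1/100]$. With probability at least $0.9$, every $h\ge1$ and every $A\subset N_h$ of size $s\le3r$ satisfy
\[\|G_A\|\le C_\beta\,s^{1/4-\beta}\Big(\max_{i\ne j\in A}|\ip{X_i}{X_j}|+(8^hr)^\beta n^{1/4}\sqrt{\Lambda(A)}\Big).\]
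\end{lemma}

To avoid logarithmic factors, we treat points of small norm by the Gaussian smoothing argument of \cite[\S4]{OR}.

\begin{lemma}\label{lem:count}
With probability at least $0.9$, for all integers $t\ge0$ and unit vectors $v$,
\[\#\{i:\ \ip{X_i}v^2>2^t\theta_*/r,\ \ \|X_i\|^2\le8^{-t}\theta_*\}\le Cr4^{-t}.\]
\end{lemma}
\begin{proof}
The set is empty unless $16^t<r$. In that case $b:=r4^{-t}>4^t$. Let $Z_i(v)$ indicate that $i$ belongs to the set, for any $v\in\R^d$, and let $\Gamma_v$ denote averaging over $N(v,I/b)$. By symmetry of the Gaussian, $Z_i(v)\le2\Gamma_vZ_i$.

For a unit vector $v$, use the fourth moment of $\ip Xv$ and the eighth moment of the Gaussian perturbation. Together with \eqref{eq:mom}, they give
\[\Gamma_v\E Z_1\le\frac{Cr^2}{4^t\theta_*^2}+C\,\E\Big[\Big(\frac{2^t\|X\|^2}{\theta_*}\Big)^4\1\{\|X\|^2\le8^{-t}\theta_*\}\Big]\le\frac{Cr^2}{4^t\theta_*^2}=\frac{Cb}n.\]
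Indicators satisfy $\E e^{Z-2\E Z}\le1$, and $N(v,I/b)$ has relative entropy $b/2$ with respect to $N(0,I/b)$. The variational formula for entropy and Markov's inequality show that, except with probability $e^{-t-4}$, all unit vectors $v$ satisfy
\[\sum_i\Gamma_vZ_i\le2n\Gamma_v\E Z_1+b/2+t+4\le Cb.\]
Take a union bound over $t$.
\end{proof}

\begin{proposition}\label{prop:clean}
With probability at least $1/2$, the clean sample has both of the following properties.
\begin{enumerate}
\item[(a)] Let $K\ge1$ and $\#A\le r$. If $\|X_i\|^2\le K\theta_*$ for all $i\in A$, and $|\ip{X_i}{X_j}|\le K\theta_*r^{-0.24}$ for all distinct $i,j\in A$, then $\Lambda(A)\le C_K\theta_*$.
\item[(b)] There is a set $F$ with $\#F\le20r$ such that $\|X_i\|^2\le\theta_*$ outside $F$, and every $A\subset[n]\setminus F$ of size $s\le3r$ satisfies $\|G_A\|\le C_\varepsilon\theta_*(1\wedge w(s/r)^{1/4})$.
\end{enumerate}
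\end{proposition}
\begin{proof}
Let $F$ contain the indices $i$ with $\|X_i\|^2>\theta_*$, or with $|\ip{X_i}{X_j}|>\theta_*r^{-1/4}$ for some $j\ne i$. By \eqref{eq:mom}, $\E\ip{X_1}{X_2}^4\le r^2$, and so $\E\#F\le2r$. We work on the event where $\#F\le20r$, Lemma \ref{lem:count} holds, and Lemma \ref{lem:block} holds for both $\beta=1/100$ and $\beta=\delta$. It has probability at least $0.6$.

(a) Fix a unit vector $v$ and put $f_i=\ip{X_i}v$. The indices of $A$ with $f_i^2\le\theta_*/r$ contribute at most $\theta_*$ to $\sum_{i\in A}f_i^2$. Every other index has $2^t<rf_i^2/\theta_*\le2^{t+1}$ for some $t\ge0$. By Lemma \ref{lem:count}, those with $\|X_i\|^2\le8^{-t}\theta_*$ contribute at most $C\theta_*\sum_t2^{-t}$.

Put each remaining index in $A_h$, where $h\ge1$ is minimal with $i\in N_h$. Then $h\le1\vee3t$. So on $A_h$ we have $\|X_i\|^2\le2K2^{-h}\theta_*$ and $f_i^2>2^{(h-1)/3}\theta_*/r$. Write $x=\#A_h/r\le1$. Lemma \ref{lem:block} with $\beta=1/100$ gives
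\[\Lambda(A_h)\le C_K\Big(2^{-h}\theta_*+x^{0.24}\theta_*+2^{0.03h}x^{0.24}\sqrt{\theta_*\Lambda(A_h)}\Big).\]
Consequently,
\[2^{(h-1)/3}x\le\Lambda(A_h)/\theta_*\le C_K(2^{-h}+2^{0.06h}x^{0.24}).\]
Since $(1/3-0.06)/0.76>1/3$, this forces $x\le C_K2^{-h/3}$. Substituting back, $\Lambda(A_h)\le C_K2^{-0.02h}\theta_*$. Summing over $h$ proves (a).

(b) Part (a) with $K=1$ gives $\|G_A\|\le\Lambda(A)\le C\theta_*$. Choose $h$ with $2r^2\le2^h<4r^2$, and put $A'=A\cap N_h$ and $A''=A\setminus N_h$. Lemma \ref{lem:block} with $\beta=\delta$ gives
\[\|G_{A'}\|\le C_\varepsilon r^{7\delta}\theta_*(s/r)^{1/4}.\]
Also $\Lambda(A'')\le s\theta_*/r^2$. So the other blocks of $G_A$ have norm at most $\sqrt{\Lambda(A)\Lambda(A'')}\le C\theta_*\sqrt s/r\le C\theta_*(s/r)^{1/4}$.
\end{proof}

\section{Putting everything together}\label{sec:final}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal G$ be the event in Proposition \ref{prop:clean}, and write $F(y)$ for the exceptional set of $y\in\mathcal G$. With probability at least $1-\alpha$, \eqref{eq:OR} holds and Lemma \ref{lem:tal} provides $\nu$ and $O$. By Proposition \ref{prop:reduce}, it remains to show that $\Lambda_r(W)\le C_\varepsilon\theta_*$. This is trivial if $R_0=0$.

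\emph{The accepted scale is at most $C_\varepsilon\theta_*$.} Let
\[O':=\{i\in O:\ \nu\{y:i\in F(y)\}\le1/12\}.\]
This set omits at most $1200k+240r\le1440r$ indices. For each $i\in O'$, with $\nu$-probability at least $5/6$ we have both $y_i=Y_i$ and $i\notin F(y)$. In particular $\|Y_i\|^2\le\theta_*$ on $O'$, so $R_0\le\theta_*$.

Take $A\subset O'$ of size $s\le3r$ and a top eigenvector $u$ of $G_A$. By averaging, there is $y\in\mathcal G$ for which $I=\{i\in A:y_i=Y_i,\ i\notin F(y)\}$ satisfies $\sum_{i\notin I}u_i^2\le1/6$. Lemma \ref{lem:eig} and Proposition \ref{prop:clean}(b), applied to $y$, give
\[\|G_A\|\le2\|G_I\|\le C_\varepsilon\theta_*(1\wedge w(s/r)^{1/4}).\]
By Lemma \ref{lem:filter}, every $\theta\ge C_\varepsilon\theta_*$ is accepted. The search starts at or below $\theta_*$, so it stops at a scale $\theta\le C_\varepsilon\theta_*$.

\emph{The retained points.} Let $A\subset W\cap O$ with $\#A\le r$. For every $y\in\mathcal G$, Proposition \ref{prop:tests} shows that $\{i\in A:y_i=Y_i\}$ meets the hypotheses of Proposition \ref{prop:clean}(a) with $K=C_\varepsilon$. Hence, for every unit vector $v$,
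\[\frac{11}{12}\sum_{i\in A}\ip{Y_i}v^2\le\int\sum_{i\in A:\,y_i=Y_i}\ip{y_i}v^2\,\nu(dy)\le C_\varepsilon\theta_*.\]
The set $W\setminus O$ has at most $1200k$ elements. By Proposition \ref{prop:tests},
\[\Lambda_r(W)\le\Lambda_r(W\cap O)+1200\,\Lambda_k(W)\le C_\varepsilon\theta_*.\qedhere\]
\end{proof}

\section{Higher confidence and more outliers}\label{sec:large}
\begin{proof}[Proof of Theorem \ref{thm:large}]
Now $m=k$. Certifiability implies $\kappa\ge\kappa_4$, so we may redefine $\sigma:=\kappa^2\|\Sigma\|$ and $\theta_*:=\sigma\sqrt{nk}$. Proposition \ref{prop:reduce} and \eqref{eq:mom} remain valid. If $k<r\log(2d)\log_2(4r)$, apply Theorem \ref{thm:main} with $r$ replaced by $k$ and $\varepsilon=1/2$. Its time $n^{O(k)}$ is within the stated bound. Otherwise, let $\ell$ be the least power of two with $\ell\ge1\vee r^2\log(2d)/k$. Note that $\ell\le r$.

\emph{Scores.} Given $\theta$, put $R:=\theta r/k$. For $\|y\|^2\le R$, define polynomials in $x\in\R^d$ by
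\[u:=\frac{\ip yx^2}R,\qquad p_j:=(1-(1-u)^j)^2,\qquad\Psi_y:=R\Big(\frac r{\ell^2}\,p_\ell+\sum_{j=1,2,4,\dots,\ell}\frac{p_j}j\Big).\]
For a unit vector $x$ we have $p_j\ge(1\wedge ju)^2/4$. If $1/r<u<1/\ell$, the first term in parentheses is at least $u/4$. If $u\ge1/\ell$, the term with $1/2<ju\le1$ is at least $u/8$. Hence
\begin{equation}\label{eq:score}
\ip yx^2\le\theta/k+8\Psi_y(x)\qquad(\|x\|=1).
\end{equation}
A \emph{pseudo-expectation} is a linear functional $\pE$ on polynomials of degree at most $4\ell$. It must be nonnegative on squares, vanish on multiples of $\|x\|^2-1$, and satisfy $\pE1=1$. Evaluation at a unit vector is an example. Optimizing a linear function of $\pE$ is a semidefinite program of size $d^{O(\ell)}$.

Let $U=yy^\top/R$ and $A_j(y):=(I-(I-U)^{\otimes j})^{\otimes2}$. Then $\pE p_j=\tr(\rho_jA_j(y))$, where $\rho_j:=\pE[x^{\otimes2j}(x^{\otimes2j})^\top]$ is positive semidefinite with trace one. We have $0\preceq A_j(y)\preceq I$. Moreover, $I-(I-U)^{\otimes j}$ is at most the sum of the $j$ commuting copies of $U$. It follows that
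\begin{equation}\label{eq:up}
0\le\pE p_j\le j^2\,\pE u^2,\qquad0\le\pE\Psi_y\le\frac{3r}R\,\pE\ip yx^4.
\end{equation}

\emph{The filter.} Start from $W=\{i:\|Y_i\|^2\le R\}$ with all counters at zero. While some $\pE$ has $\sum_{i\in W}\pE\Psi_{Y_i}>100\theta$, add $\pE\Psi_{Y_i}/\max_{i'\in W}\pE\Psi_{Y_{i'}}$ to the counter of each $i\in W$. Delete the indices whose counters reach $1$. Each step deletes at least one index. At the end, \eqref{eq:score} gives $\Lambda_k(W)\le801\theta$. Choose $\theta$ as in \S\ref{sub:basics}.

Suppose a set $O'$ omits at most $1440k$ indices, has $\|Y_i\|^2\le R$ throughout, and has total score at most $50\theta$ under every $\pE$. Then at least half of each increment goes outside $O'$. Counters stay below $2$, so at most $5\cdot1440k$ indices are lost and $\theta$ is accepted. By \eqref{eq:up}, this applies on every input to $O'=\{i:\|Y_i\|^2\le R_0\}$ once $R\ge nR_0$. This bounds the running time.

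\emph{Clean scores.} Let $\theta$ be the power of two in $[\theta_*,2\theta_*)$, and set $\Psi_y=0$ and $A_j(y)=0$ when $\|y\|^2>R$. Certifiability gives $\pE\,\E\ip Xx^4\le\sigma^2$. For independent $D\times D$ matrices $0\preceq A_i\preceq I$, the matrix Chernoff argument \cite[Lemmas 3.4 and 5.8]{Tro} gives $\E\tr\exp(\sum_i(A_i-2\E A_i))\le D$. So the largest eigenvalue of $\sum_i(A_i-2\E A_i)$ has mean at most $\log D$. Apply this to $A_j(X_i)$, with $D=d^{2j}$, and use \eqref{eq:up}:
\[\E\sup_{\pE}\sum_{i=1}^n\pE\Psi_{X_i}\le\frac{6nr\sigma^2}R+2R\log d\,\Big(\frac r\ell+\log_2(2\ell)\Big)\le10\theta.\]
The set $F=\{i:\|X_i\|^2>R\}$ has mean size at most $k$. So the event $\mathcal G$ on which the supremum is at most $40\theta$ and $\#F\le4k$ has probability at least $1/2$.

Apply Lemma \ref{lem:tal} and define $O'$ as in \S\ref{sec:final}. It omits at most $1248k$ indices and has $\|Y_i\|^2\le R$. Averaging over $\nu$ shows that its total score is at most $\frac65\cdot40\theta$. Hence the search starts at or below $\theta$, and $\theta$ is accepted. Thus $\Lambda_k(W)\le C\theta_*$, and Proposition \ref{prop:reduce} finishes the proof.
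\end{proof}

\section{The lower bound}\label{sec:lower}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $q=k_0/N\le1/2$, $M^2=1/(2q)$ and $\pi=N/2n$.

(a) Build $n$ observations as follows. Independently for each one, with probability $\pi$ take the next unused vector of the $\mathsf{PSV}$ instance and multiply it by $\pi^{-1/4}$. Otherwise draw a fresh standard Gaussian. The instance runs out with probability at most $2/N\le0.01$, by Chebyshev's inequality. Up to this error, the null produces an i.i.d.\ sample with covariance $\Sigma_0=(1-\pi+\sqrt\pi)I$. Given $v$, the alternative produces an i.i.d.\ sample from a law $Q_v$.

Let $Q'_v$ be defined like $Q_v$, except that the spike $b=\pm M$ has total probability $q^2$ instead of $q$. Its covariance is $\Sigma_0-\frac12(1-q)\sqrt\pi\,vv^\top$. This is at distance at least $\sqrt\pi/4>2K\sqrt{m/n}$ from $\Sigma_0$. Since $q^2M^4=1/4$, every unit marginal of $Q'_v$ has fourth moment at most $6$ and variance in $[0.8,1.25]$. The same is true under the null. Both laws are unconditional in an orthonormal basis containing $v$, so the estimator's guarantee applies to them.

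We claim that on a sample from $Q_v$, the estimator is accurate for the covariance of $Q'_v$ with probability at least $0.98$. By the choice of $k_0$, one of $\eta n$ and $\log(1/\alpha)$ is at least $100k_0\log N$.

In the first case, couple the two samples so that they differ only where the $Q_v$ sample has a spike. The expected number of such points is $k_0/2$. So with probability at least $0.99$, the $Q_v$ sample is an allowed contamination of the $Q'_v$ sample.

In the second case, the relative entropy of $Q_v^{\otimes n}$ with respect to $(Q'_v)^{\otimes n}$ is at most $n\pi q\log(1/q)\le\frac12k_0\log N$. An event of probability at most $\alpha$ under the latter therefore has probability at most $(\frac12k_0\log N+\log2)/\log(1/\alpha)\le0.01$ under the former.

This proves the claim. Checking whether $\|\widehat\Sigma-\Sigma_0\|\le K\sqrt{m/n}$ now solves the testing problem.

(b) Let $a_j$ be the expectation of the $j$-th orthonormal Hermite polynomial at $g/\sqrt2+b$. This variable is symmetric with variance one, so $a_1=a_2=a_3=0$. For $z\sim N(\mu,1/2)$, the Hermite generating function is $\E e^{tz-t^2/2}=e^{\mu t-t^2/4}$. Cauchy's estimate on the circle of radius $\sqrt j/(1\vee|\mu|)$ bounds the $j$-th Hermite coefficient of $z$ by $(4(1\vee|\mu|))^j$. Hence, for $j\ge4$,
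\[|a_j|\le4^j+q(4M)^j\le3q(4M)^j.\]
Let $v,v'$ be independent uniform unit vectors. The degree-$s$ Hermite component of $d\P_1/d\P_0$ has squared norm
\[\E\ip v{v'}^s\cdot[x^s]\Big(1+\sum_{j\ge4}a_j^2x^j\Big)^N,\]
where $[x^s]$ extracts a coefficient. This vanishes for $1\le s\le3$, and $|\E\ip v{v'}^s|\le(s/r)^{s/2}$.

Let $4\le s\le D:=ck_0^2r^2/N^3$ for a small absolute constant $c$, and evaluate the series at $x=2\sqrt{s/r}$. Since $r\le N$, we have $16M^2x\le1/2$. Therefore
\[N\sum_{j\ge4}a_j^2x^j\le18Nq^2(16M^2x)^4=\frac{CN^3s^2}{k_0^2r^2}\le\frac s{10}.\]
So the squared norm is at most $2^{-s}e^{s/10}$. These bounds sum to less than $1/4$. By Cauchy--Schwarz, the inequality in (b) holds for all polynomials of degree at most $D$. Finally, $D\ge c_Kk^2r^2/(m^3\log^2N)$, and $k^2r^2/m^3=\min\{k^2/r,r^2/k\}$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:block}}\label{app}
Let $\gamma:=1/4-\beta$, $L:=\lceil1/(4\beta)\rceil$ and $K_{h,a}:=10(8^hr/a)^\beta$.

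\emph{The event.} For each nonempty $J\subset[n]$, fix a $1/2$-net of the unit sphere of $\R^J$ with at most $5^{\#J}$ points. Write $X_Jy=\sum_{i\in J}y_iX_i$. We claim that, with probability at least $0.9$,
\begin{equation}\label{eq:net}
\#\big\{i\notin J:\ |\ip{X_i}{X_Jy}|>K_{h,a}\|X_Jy\|(n/j)^{1/4}\big\}<j
\end{equation}
for all $h\ge1$, $1\le a\le3r$, $J\subset N_h$ with $\#J\le a$, net points $y$, and $j\ge La$.

Given $(X_i)_{i\in J}$, \eqref{eq:mom} shows that \eqref{eq:net} fails with probability at most $\binom nj(j/(nK_{h,a}^4))^j\le(e/K_{h,a}^4)^j$. Each index lies in $N_h$ with probability at most $4^hr/n$. So the expected number of admissible $J$ is at most $\sum_{i\le a}(4^hr)^i/i!\le(e4^hr/a)^a$. Since $4\beta L\ge1$, the total failure probability is at most
\[\sum_{h,a}\Big(\frac{5e4^hr}a\Big)^a\,2\Big(\frac e{K_{h,a}^4}\Big)^{La}\le2\sum_{h,a\ge1}\Big(\frac{5e^2}{10^4\,2^h}\Big)^a<0.1.\]

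\emph{A recursion.} Fix $A\subset N_h$ of size $s\le3r$, and put $Q:=(8^hr)^\beta n^{1/4}\sqrt{\Lambda(A)}$. Let $\varphi(b)$ be the largest norm of a submatrix of $G_A$ whose row and column sets are disjoint and have size at most $b$. Choose an integer $M>2L$, depending only on $\beta$, with
\[2^{-\gamma}+8\sqrt L\,(2L/M)^\gamma\le0.9.\]
Let $M\le b\le s$ be an integer and put $a=\lceil b/M\rceil\le2b/M$. Take disjoint $I,J\subset A$ of size at most $b$. Let $x$ be supported on $I$, with $\|x\|\le1$ and $\|x\|_\infty\le\sqrt{2/b}$.

Split $J$ into at most $M$ pieces of size at most $a$, and let $y$ be a net point of one piece. In $\ip x{G_Ay}$, the $La$ largest coordinates of $G_Ay$ on $I$ contribute at most $\sqrt{2La/b}\,\varphi(La)$. By \eqref{eq:net} and Cauchy--Schwarz, the others contribute at most
\[K_{h,a}\sqrt{\Lambda(A)}\,\Big(\sum_{j\le b}\sqrt{n/j}\Big)^{1/2}\le C_\beta Qb^\gamma.\]
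Passing from the net to the sphere costs a factor $2$, and summing over the pieces costs a factor $\sqrt M$. So every $y$ supported on $J$ with $\|y\|\le1$ satisfies
\begin{equation}\label{eq:flat}
|\ip x{G_Ay}|\le4\sqrt L\,\varphi(2Lb/M)+C_\beta Qb^\gamma.
\end{equation}

Now let $x,y$ be arbitrary unit vectors supported on $I,J$. Write $x=x'+x''$, where $x'$ keeps the $\lfloor b/2\rfloor$ largest coordinates, so that $\|x''\|_\infty\le\sqrt{2/b}$. Split $y$ in the same way. Then
\[\ip x{G_Ay}=\ip{x'}{G_Ay'}+\ip{x''}{G_Ay}+\ip{y''}{G_Ax'},\]
and \eqref{eq:flat} applies to the last two terms. Hence
\[\varphi(b)\le\varphi(b/2)+8\sqrt L\,\varphi(2Lb/M)+C_\beta Qb^\gamma.\]
For $b<M$ we have $\varphi(b)\le Mg$, where $g$ is the largest absolute entry of $G_A$. Thus $\Phi:=\max_{1\le b\le s}\varphi(b)/b^\gamma$ satisfies $\Phi\le Mg+0.9\,\Phi+C_\beta Q$, and so $\Phi\le C_\beta(g+Q)$.

Finally, $G_A$ has zero diagonal. Averaging over uniformly random bipartitions of $A$ therefore gives $\|G_A\|\le4\varphi(s)\le4\Phi s^\gamma$. \qed

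\end{document}
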